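# A short proof that partial interval multicover is NP-complete for unit intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unweighted partial interval multicover was recently proved NP-complete, even for unit intervals, by Zhou, Ran, Zhao, Tu and Zhang, and independently by Alimi, Mömke, Popa and Ruderer. Both proofs simulate a planar problem on a grid by gadgets and then equalize the interval lengths. We give a short direct reduction that assumes only the NP-hardness of Clique. It rests on one observation: restricting the sums of $n$ and of $n+1$ consecutive terms of a sequence forces the two binary digits of its terms to have periods $n$ and $n+1$. The same reduction shows that the problem is W[1]-hard when parameterized by the maximum demand.

## 1. Introduction

An instance of *partial interval multicover* consists of a finite family $\mathcal I$ of closed intervals, a finite set $X$ of distinct points, demands $d:X\to\mathbb Z_{\ge0}$, and integers $B,p\ge0$. All coordinates are rational. Given $S\subseteq\mathcal I$, the *depth* of a real number is the number of intervals of $S$ containing it. A point $x\in X$ is *fully covered* if its depth is at least $d(x)$. We call $S$ a *solution* if $|S|\le B$ and at least $p$ points are fully covered. The problem is to decide whether a solution exists.

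**Theorem 1** ([9], [1]). *Partial interval multicover is NP-complete, even when all intervals have unit length.*

**Previous work.** Ran, Jin and Zhang [7] gave a 2-approximation for minimizing $|S|$. Li, Tu, Zhang and Cao [4] gave a polynomial-time approximation scheme, proved a weighted generalization NP-complete, and asked for the complexity of the unweighted problem. We know of two proofs of Theorem 1.

- Zhou, Ran, Zhao, Tu and Zhang [9] reduce from independent set in cubic planar graphs. They draw the graph orthogonally on a grid and replace its edges by paths of equality and inequality rewards. They encode the grid by windows of a sequence, with heavy rewards enforcing consistency, and realize the windows by intervals. They then equalize the lengths, using the "proper = unit" theorem and a shortest-path computation. Finally they convert the rewards into demands.
- Alimi, Mömke, Popa and Ruderer [1, Theorem 2; overview in Section 1.2] reduce from rectilinear Steiner arborescence [8], through integral flows on a grid. Gadgets copy and conserve flow and reward unused arcs. A system of masses on the line then equalizes the lengths and makes the rewards monotone.

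**What is new.** We prove Theorem 1 by one explicit construction and one elementary lemma about sequences. The only outside result used is the NP-hardness of Clique [3]. The proof needs no planar source problem, grid drawing, intermediate weighted problem or length equalization. The intervals are equally long from the start. They come in evenly spaced groups of two or three, with one group for each entry of a 0/1 matrix.

The construction also gives the strong NP-completeness proved in [1]. Combined with a theorem of Lin [5], it gives W[1]-hardness in the maximum demand (Corollary 4), which to our knowledge is new.

**Borrowed ideas.** As in both [9] and [1], we use the fact that a fixed number of equally long intervals has a fixed total depth, so that demands can enforce exact depths. Here this takes the form of the single inequality (2). Reading depths as window sums appears in [9], and groups of interchangeable intervals appear in [1]. Listing the entries of a matrix by the Chinese remainder theorem is a classical device; see, for example, [6].

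## 2. Proof of Theorem 1

The problem is in NP, since a proposed solution can be checked by counting. We prove NP-hardness.

### 2.1. The source problem

We reduce from the following problem.

> **Biclique.** Given a 0/1 matrix $M$ with at least $r\ge1$ rows and at least $s\ge1$ columns, are there a set $R$ of $r$ rows and a set $C$ of $s$ columns such that $M$ equals $1$ on all of $R\times C$?

It is NP-hard by a standard reduction from Clique (cf. [2]), which we recall. Let $G=(V,E)$ be a simple graph in which we seek a $k$-clique. We may assume $2\le k<|V|$ and $\binom k2\le|E|$. Take one row per vertex and one column per edge, and put $M(v,e)=1$ exactly when $v\notin e$. Set $r=|V|-k$ and $s=\binom k2$. The required sets exist exactly when some $\binom k2$ edges have all their ends among $k$ vertices, that is, when $G$ has a $k$-clique.

Appending zero rows and columns to a Biclique instance does not change the answer. So we assume that $M$ has $n$ rows, indexed by $\mathbb Z_n$, and $n+1$ columns, indexed by $\mathbb Z_{n+1}$. Put
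$$
N=n(n+1),\qquad K=r+2s,\qquad B=nK+r .
$$
By the Chinese remainder theorem, the numbers
$$
M_h=M\bigl(h\bmod n,\ h\bmod (n+1)\bigr),\qquad h=1,\dots,N,
$$
list each entry of $M$ exactly once.

### 2.2. Window sums force two periods

**Lemma 2.** *A sequence $y_1,\dots,y_N\in\{0,1,2,3\}$ satisfies the conditions*

- *(a) any $n+1$ consecutive terms sum to $K$ or $K+1$,*
- *(b) any $n$ consecutive terms sum to $K$ or $K-2$,*
- *(c) all $N$ terms sum to $B$,*

*if and only if there are $R\subseteq\mathbb Z_n$ and $C\subseteq\mathbb Z_{n+1}$ with $|R|=r$ and $|C|=s$ such that*
$$
y_h=\mathbf 1[\,h\bmod n\in R\,]+2\cdot\mathbf 1[\,h\bmod (n+1)\in C\,]\qquad(1\le h\le N).\tag{1}
$$

*Proof.* Write $y_h=a_h+2b_h$ with $a_h,b_h\in\{0,1\}$. Having the form (1) means that $a$ has period $n$ with $r$ ones per period, and $b$ has period $n+1$ with $s$ ones per period.

Suppose this holds. Any $n+1$ consecutive positions carry $r$ or $r+1$ ones of $a$ and exactly $s$ ones of $b$, which gives (a). Any $n$ consecutive positions carry exactly $r$ ones of $a$ and $s$ or $s-1$ ones of $b$, which gives (b). The total is $(n+1)r+2ns=B$, which gives (c).

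Conversely, assume (a)–(c), and put
$$
u_h=y_h+\dots+y_{h+n},\qquad v_h=y_h+\dots+y_{h+n-1}.
$$
For $1\le h\le N-n$ we have
$$
y_h=(u_h-K)+(K-v_{h+1}),\qquad y_{h+n}=(u_h-K)+(K-v_h).
$$
In each equation the first bracket is $0$ or $1$ by (a), and the second is $0$ or $2$ by (b). So these are the binary expansions of $y_h$ and $y_{h+n}$. Comparing digits gives
$$
\begin{aligned}
a_h&=u_h-K=a_{h+n} &&(1\le h\le N-n),\\
2b_h&=K-v_{h+1}=2b_{h+n+1} &&(1\le h\le N-n-1).
\end{aligned}
$$
Thus $a$ has period $n$ and $b$ has period $n+1$. Let $r'$ and $s'$ be their numbers of ones per period. Then $K=u_1-a_1=r'+2s'$, and (c) gives
$$
nK+r=(n+1)r'+2ns'=nK+r'.
$$
Hence $r'=r$, and then $s'=s$. ∎

For example, let $n=2$, $R=\{1\}$ and $C=\{0\}$, so that $K=3$. Then $y=(1,0,3,0,1,2)$. Its sums of three consecutive terms are $4,3,4,3$, and its sums of two are $1,3,3,1,3$. The single term equal to $3$ marks the single entry of $R\times C$.

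### 2.3. The construction

**Intervals.** For $h=1,\dots,N$, *group $h$* consists of the $2+M_h$ intervals
$$
\bigl[\,2h-2n-\tfrac t4,\ \ 2h+1-\tfrac t4\,\bigr],\qquad t=1,\dots,2+M_h .
$$
Each has length $2n+1$ and contains exactly the $2n+1$ integers $2h-2n,\dots,2h$.

**Points.** Call the integers $2-2n,\dots,2N$ *sites*; these are the integers that lie in some interval. The sites $1,\dots,2n^2+1$ are *inner*, and the others are *outer*. Each site receives the points listed in the second column of this table.

| Site | Points | Number fully covered at depth $z$ | Equality exactly when |
|---|---|---|---|
| inner, even | $K+1$ of demand $K$, one of demand $K+1$ | $\le z+1$ | $z\in\{K,K+1\}$ |
| inner, odd | $K-1$ of demand $K-2$, two of demand $K$ | $\le z+1$ | $z\in\{K-2,K\}$ |
| outer | one of each demand $1,\dots,K+1$ | $\le z$ | $z\le K+1$ |

Place the points of site $c$ at distinct positions $c+\frac{j}{4(K+2)}$ with $j\in\{0,\dots,K+1\}$. No interval has an endpoint in $[c,c+\frac14)$, so these points all have the same depth as $c$.

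The last two columns are checked directly. In the first row, the number of fully covered points is $0$ for $z<K$, is $K+1$ for $z=K$, and is $K+2$ for $z>K$. In the second row it is $0$ for $z<K-2$, is $K-1$ for $z\in\{K-2,K-1\}$, and is $K+1$ for $z\ge K$. In the third row it is $\min\{z,K+1\}$.

**Budget and target.** The budget is $B$, and the target is
$$
p=(2n+1)B+2n^2+1 .
$$

Since $K\le3n+2$, there are $O(n^2)$ intervals and $O(n^3)$ points, and the instance is computable in polynomial time. Dividing all coordinates by $2n+1$ gives an equivalent instance with unit intervals. We keep the unscaled coordinates below.

### 2.4. Correctness

Let $S$ be any subfamily, and let $y_h$ be the number of intervals it takes from group $h$.

**Claim.** *$S$ is a solution if and only if $y_1,\dots,y_N$ satisfies (a)–(c).*

*Proof.* Let $z_c$ be the depth of site $c$. Each interval contains $2n+1$ sites, and there are $2n^2+1$ inner sites. Summing the bounds in the table gives
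$$
\#\{\text{fully covered points}\}\ \le\ \sum_c z_c+2n^2+1\ =\ (2n+1)|S|+2n^2+1 .\tag{2}
$$
By the choice of $p$, the subfamily $S$ is therefore a solution exactly when $|S|=B$ and equality holds in the table at every site. The condition $|S|=B$ is (c).

The intervals of group $h$ contain site $c$ exactly when $c/2\le h\le c/2+n$. So, with $y_h=0$ for $h\notin\{1,\dots,N\}$,
$$
z_{2j}=y_j+\dots+y_{j+n},\qquad z_{2j-1}=y_j+\dots+y_{j+n-1}.
$$
Since $N-n=n^2$, the depths of the even inner sites are precisely the sums of $n+1$ consecutive terms of $y_1,\dots,y_N$. Likewise, the depths of the odd inner sites are precisely the sums of $n$ consecutive terms. Thus equality at all inner sites is equivalent to (a) and (b). Equality at the outer sites follows from (a), because the depth of an outer site is a sum of at most $n+1$ consecutive terms, and so is at most $K+1$. ∎

By the Claim and Lemma 2, a solution exists exactly when some sequence of the form (1), with $|R|=r$ and $|C|=s$, respects the group sizes:
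$$
y_h\le 2+M_h\qquad(1\le h\le N).
$$
These inequalities say only that $M_h=1$ whenever $y_h=3$. By (1), $y_h=3$ exactly when the $h$-th entry of $M$ lies in $R\times C$. Every entry is listed, so the inequalities hold exactly when $M$ equals $1$ on all of $R\times C$. Hence a solution exists if and only if $(M,r,s)$ is a yes-instance of Biclique. This proves Theorem 1. ∎

## 3. Consequences

**Corollary 3** (cf. [9], [1]). *Partial interval multicover is strongly NP-complete even when all intervals have the same length, all demands are positive, and all endpoints and points are pairwise distinct integers. For unit intervals, it is NP-hard both to minimize $|S|$ for a given $p$ and to maximize the number of fully covered points for a given $B$.*

*Proof.* The demands in Section 2.3 are positive because $K\ge3$. The left endpoints are distinct and lie in ranges $(2i-1,2i)$ with $i\in\mathbb Z$. The right endpoints are distinct and lie in ranges $(2i,2i+1)$. No point is an endpoint. Multiplying the unscaled coordinates by $4(K+2)$ turns them into integers of absolute value $O(n^3)$. The demands, $B$ and $p$ are also polynomially bounded. Finally, solving either optimization problem solves the decision problem. ∎

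Alimi et al. [1] solve instances with maximum demand $d_{\max}$ in time $(|\mathcal I|+1)^{d_{\max}}$ times a polynomial. Our reduction shows that the exponent cannot be made independent of $d_{\max}$ unless $\mathrm{FPT}=\mathrm W[1]$.

**Corollary 4.** *Partial interval multicover is W[1]-hard when parameterized by the maximum demand, even for unit intervals.*

*Proof.* Lin [5] proved that deciding whether a simple graph $G$ contains $K_{k,k}$ as a subgraph is W[1]-hard with parameter $k$. We may assume $1\le k\le|V(G)|$. Let $M$ be the adjacency matrix of $G$, and let $r=s=k$. The diagonal of $M$ is zero, so the row set and column set of an all-ones submatrix are disjoint. Hence $(M,k,k)$ is a yes-instance of Biclique exactly when $G$ contains $K_{k,k}$. Section 2 turns it, in polynomial time, into an equivalent unit-interval instance with maximum demand $K+1=3k+1$. ∎
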